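# A short proof of CPS soundness and completeness for the modal λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakutani showed that two terms of his call-by-value calculus for the modal logic IK are equal exactly when their continuation-passing (CPS) translations are equal in his call-by-name calculus. We prove this directly from the definitions, without normalization, confluence, administrative normal forms or a grammar of CPS terms. We interpret the target calculus in sets, with source terms as answers. The translation of a term $M$, run on a suitable continuation, then returns $M$ up to call-by-value equality.

## 1. Introduction

Write $M^*$ for the CPS translation of $M$, and $=_v$ and $=_n$ for call-by-value and call-by-name equality. The definitions are in Section 2. The main theorem of [1] is the following.

**Theorem** (Kakutani [1, Theorem 9]). *For source terms $M$ and $N$, we have $M=_vN$ if and only if $M^*=_nN^*$.*

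**Previous proofs.** For the λ-calculus without modality, the result is due to Sabry and Felleisen [2]. Sabry and Wadler [3] strengthened it to a correspondence between reductions. Führmann and Thielecke [4] and Hasegawa [5] prove completeness theorems for calculi with control operators.

The only proof of the modal theorem that I know is Kakutani's, which follows [2]. That route needs:

1. administrative normal forms of translated terms;
2. a grammar of CPS terms and its closure under reduction [1, Proposition 7];
3. an inverse translation on that grammar, with thirteen clauses;
4. a four-part lemma on simulation and inversion [1, Lemma 8], for whose proof [1] refers to the outline in [2];
5. confluence of the target, because a conversion between two CPS terms can leave the grammar.

Confluence is in turn obtained from strong normalization, an analysis of critical pairs and Newman's lemma [1, Propositions 2 and 3].

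**What is new.** The proof below needs none of these five ingredients and relies on no cited result. Soundness is a direct calculation. Completeness takes one set-theoretic model, one induction on types (Lemma 3) and one induction on terms (Lemma 4).

These give a sharper statement. For each context $\Gamma$ and type $\sigma$, there are an environment $\rho$ and a continuation $\kappa_\sigma$ such that

$$
[\![M^*]\!]\rho\;\kappa_\sigma\;\Gamma\ =_v\ M
\qquad\text{for every source term } M:\sigma \text{ with free variables in }\Gamma. \tag{1}
$$

Completeness follows because the left side depends only on the denotation of $M^*$.

**Sources of the ideas.** Relating the full hierarchy of sets to syntax by a partial surjection is Friedman's method [6]. Indexing a logical relation by worlds goes back to Plotkin [7]. Recovering a term from its denotation is the idea of normalization by evaluation [8], developed for call-by-value by Filinski [9]. Testing computations against related continuations is the idea of ⊤⊤-lifting [10]. Our interpretation of $\Box$ is a variant of the free applicative functor [11].

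## 2. The calculi

The definitions are those of [1], in shorter notation.

Types are $\sigma::=p\mid\sigma\supset\sigma\mid\Box\sigma$. Variables and constants carry their types. There are infinitely many variables of each type, and the set of constants is arbitrary. Terms, taken up to renaming of bound variables, are

$$
M::=c\mid x\mid\lambda x.M\mid MM\mid\mathsf{box}(x_1,\dots,x_n\leftarrow M_1,\dots,M_n;\,M)\qquad(n\ge0).
$$

Abstraction and application are typed as usual. The term $\mathsf{box}(\vec x\leftarrow\vec M;B)$ has type $\Box\tau$ when the $x_i:\sigma_i$ are distinct, $M_i:\Box\sigma_i$, and the *body* $B:\tau$ has all its free variables among $\vec x$. The $\vec x$ are bound in $B$, so substitution into a box affects only $\vec M$.

All terms are well typed. This is also the setting of [1], whose calculi are strongly normalizing.

### The target

The target calculus has all these terms and the rules

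$$
\begin{array}{ll}
(\beta)&(\lambda x.M)N\to M\{N/x\}\\
(\eta)&\lambda x.Mx\to M\qquad(x\notin\mathrm{FV}(M))\\
(\mathrm{id}_\Box)&\mathsf{box}(x\leftarrow M;x)\to M\\
(\beta_\Box)&\mathsf{box}(\vec w,x,\vec z\leftarrow\vec L,\mathsf{box}(\vec y\leftarrow\vec N;A),\vec P;\,B)\\
&\qquad\to\mathsf{box}(\vec w,\vec y,\vec z\leftarrow\vec L,\vec N,\vec P;\,B\{A/x\})\qquad(|\vec w|=|\vec L|).
\end{array}
$$

### The source

*Source terms* are the terms in which every box body is a value. This is the calculus on which [1] defines the translation. Values, simple evaluation contexts and evaluation contexts are

$$
\begin{aligned}
U,V,W&::=c\mid x\mid\lambda x.M\mid\mathsf{box}(\vec x\leftarrow\vec U;V),\\
C&::=[\,]\,M\mid V\,[\,]\mid\mathsf{box}(\vec x\leftarrow\vec U,[\,],\vec M;V),\\
E&::=[\,]\mid C[E].
\end{aligned}
$$

The source rules are $(\mathrm{id}_\Box)$, the restriction $(\beta^v_\Box)$ of $(\beta_\Box)$ to values $\vec L$ and $A$, and the following, where $x$ is not free in $C$ or $E[y]$:

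$$
\begin{array}{ll}
(\mathrm{id})&(\lambda x.x)M\to M\\
(\beta^v)&(\lambda x.M)V\to M\{V/x\}\\
(\eta^v)&\lambda x.Vx\to V\qquad(x\notin\mathrm{FV}(V))\\
(\mathrm{lift})&C[(\lambda x.M)N]\to(\lambda x.C[M])N\\
(\mathrm{flat})&C[yM]\to(\lambda x.C[x])(yM)\qquad(C\ne V[\,])\\
(\beta_\Omega)&(\lambda x.E[yx])M\to E[yM].
\end{array}
$$

### Conversions

In either calculus, a *conversion* is a finite chain of its terms, all of one type. Each step applies a rule, forwards or backwards, to a subterm. This defines $=_n$ in the target and $=_v$ in the source.

A *context* $\Gamma$ is a finite set of variables. A term, evaluation context or conversion is *over* $\Gamma$ if all its free variables lie in $\Gamma$. In the source we write

- $M=_\Gamma N$ if there is a conversion over $\Gamma$ from $M$ to $N$;
- $V\approx_\Gamma W$ if there is such a conversion consisting entirely of values.

The second notation is needed because a box body must remain a value with the permitted free variables. If $B\approx_{\vec x}B'$ and $U_i\approx_\Gamma U_i'$ for all $i$, then
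$\mathsf{box}(\vec x\leftarrow\vec U;B)\approx_\Gamma\mathsf{box}(\vec x\leftarrow\vec U';B')$.
Also, $M=_{\Gamma\cup\{x\}}N$ implies $\lambda x.M\approx_\Gamma\lambda x.N$.

For $E$ and $M$ over $\Gamma$ and fresh $x$, rule (id) and repeated use of (lift) give

$$
E[M]=_\Gamma E[(\lambda x.x)M]=_\Gamma(\lambda x.E[x])M. \tag{2}
$$

### The translation

Fix a type constant $R$, and put

$$
p^\circ=p,\qquad(\sigma\supset\tau)^\circ=(\tau^\circ\supset R)\supset\sigma^\circ\supset R,\qquad(\Box\sigma)^\circ=\Box\sigma^\circ.
$$

This map is injective. Variables and constants keep their names, and their types are translated.

Abbreviate $M_1^*(\lambda y_1.\cdots M_n^*(\lambda y_n.Q)\cdots)$ by $\vec M^*(\lambda\vec y.Q)$. A value $V:\sigma$ has a translation $V^\circ:\sigma^\circ$, and a source term $M:\sigma$ has a translation $M^*:(\sigma^\circ\supset R)\supset R$. With $k,y,\vec y$ fresh, they are

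$$
\begin{aligned}
x^\circ&=x,\qquad c^\circ=c,\qquad(\lambda x.M)^\circ=\lambda k.\lambda x.M^*k,\\
\mathsf{box}(\vec x\leftarrow\vec U;B)^\circ&=\mathsf{box}(\vec x\leftarrow\vec U^\circ;B^\circ),\\
V^*&=\lambda k.kV^\circ\qquad(V\text{ a variable, constant or abstraction}),\\
(MN)^*&=\lambda k.M^*(\lambda y.N^*(yk)),\\
\mathsf{box}(\vec x\leftarrow\vec M;B)^*&=\lambda k.\vec M^*(\lambda\vec y.\,k\,\mathsf{box}(\vec x\leftarrow\vec y;B^\circ)).
\end{aligned}
$$

## 3. Soundness

Write $\twoheadrightarrow$ for a sequence of β-steps. We use four facts.

**(S1)** $V^*\twoheadrightarrow\lambda k.kV^\circ$ for every value $V$.

This is an induction on $V$. For a box, apply the hypothesis to each argument in turn.

**(S2)** $(M\{V/x\})^*\twoheadrightarrow M^*\{V^\circ/x\}$ and $(W\{V/x\})^\circ\twoheadrightarrow W^\circ\{V^\circ/x\}$.

This is a simultaneous induction on $M$ and $W$. The case $M=x$ is (S1), and every other clause commutes with substitution.

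**(S3)** For each $E$ and each target term $K$ of the appropriate type, there is a term $K_E$ such that $E[M]^*K\twoheadrightarrow M^*K_E$ for all $M$. Its free variables come from $E$ and $K$.

By (S1), we can take

$$
K_{[\,]}=K,\qquad K_{[\,]N}=\lambda y.N^*(yK),\qquad K_{V[\,]}=V^\circ K,\qquad K_{C[E]}=(K_C)_E,
$$

$$
K_{\mathsf{box}(\vec x\leftarrow\vec U,[\,],\vec N;B)}=\lambda y.\vec N^*(\lambda\vec z.\,K\,\mathsf{box}(\vec x\leftarrow\vec U^\circ,y,\vec z;B^\circ)).
$$

**(S4)** $((\lambda x.M)N)^*K\twoheadrightarrow N^*(\lambda x.M^*K)$ if $x\notin\mathrm{FV}(K)$.

This is (S3) for $E=(\lambda x.M)[\,]$, followed by one β-step.

**Lemma 1.** *Let $M\to N$ be a source step. Then $M^*=_nN^*$. If $M$ is a value, then so is $N$, and $M^\circ=_nN^\circ$. These conversions use only the translated free variables of $M$.*

*Proof.* Use induction on the depth of the redex. A step in a proper subterm is handled by the induction hypothesis, since the translations are compositional. For a box body, use the assertions about values and free variables.

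For a step at the root, $(\eta)$ lets us prove $M^*=_nN^*$ by applying both sides to a fresh $k$. The calculations below introduce no other free variable. Only $(\eta^v)$, $(\mathrm{id}_\Box)$ and $(\beta^v_\Box)$ can have a value on the left.

*Rules (id), (flat) and $(\beta_\Omega)$.* As equations, these are instances of $(\lambda x.E[x])M=E[M]$. By (S4), (S3) and $(\eta)$,

$$
((\lambda x.E[x])M)^*k=_nM^*(\lambda x.E[x]^*k)=_nM^*(\lambda x.k_Ex)=_nM^*k_E=_nE[M]^*k.
$$

*Rule (lift).* By (S3) and (S4), both $C[(\lambda x.M)N]^*k$ and $((\lambda x.C[M])N)^*k$ reduce to $N^*(\lambda x.M^*k_C)$.

*Rule $(\beta^v)$.* By (S4), (S1) and (S2),

$$
((\lambda x.M)V)^*k=_n(\lambda x.M^*k)V^\circ=_n(M\{V/x\})^*k.
$$

*Rule $(\eta^v)$.* By (S3), $(\lambda x.Vx)^\circ=_n\lambda k.\lambda x.V^\circ kx=_nV^\circ$. The assertion for ${}^*$ follows by (S1).

*Rule $(\mathrm{id}_\Box)$.* We have

$$
\mathsf{box}(x\leftarrow M;x)^*k=_nM^*(\lambda y.k\,\mathsf{box}(x\leftarrow y;x))=_nM^*k.
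$$

For values, the assertion for ${}^\circ$ is an instance of $(\mathrm{id}_\Box)$.

*Rule $(\beta^v_\Box)$.* The translations of the two sides, applied to $k$, reduce to $\vec L^*(\lambda\vec r.\vec N^*(\lambda\vec s.\vec P^*(\lambda\vec t.\,kQ)))$, where $Q$ is respectively

$$
\mathsf{box}(\vec w,x,\vec z\leftarrow\vec r,\mathsf{box}(\vec y\leftarrow\vec s;A^\circ),\vec t;\,B^\circ)
\quad\text{and}\quad
\mathsf{box}(\vec w,\vec y,\vec z\leftarrow\vec r,\vec s,\vec t;\,(B\{A/x\})^\circ).
$$

These are equal by $(\beta_\Box)$ and (S2). For values, the assertion for ${}^\circ$ is the same equation with $\vec L^\circ,\vec N^\circ,\vec P^\circ$ in place of $\vec r,\vec s,\vec t$. ∎

## 4. Completeness

### 4.1 A model of the target

Let $\mathcal A$, the set of *answers*, consist of all functions from contexts to source terms.

For a list $\vec U$ of source values of types $\Box\sigma_1,\dots,\Box\sigma_m$, a *naming* of $\vec U$ is a list of distinct variables $z_1:\sigma_1,\dots,z_m:\sigma_m$. Every such list $\vec U$ has a naming. For a set $X$, let

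$$
FX=\{(\vec U,g)\mid g\text{ is a function from the namings of }\vec U\text{ to }X\}.
$$

Think of $(\vec U,g)$ as a box with arguments $\vec U$, whose body is $g(\vec z)$ once its bound variables are named $\vec z$.

A function $h:X_1\times\dots\times X_n\to Y$ lifts to $\widehat h:FX_1\times\dots\times FX_n\to FY$ by concatenation:

$$
\widehat h\big((\vec U_1,g_1),\dots,(\vec U_n,g_n)\big)
=\Big(\vec U_1\cdots\vec U_n,\ \ \vec z_1\cdots\vec z_n\mapsto h\big(g_1(\vec z_1),\dots,g_n(\vec z_n)\big)\Big),
$$

where $|\vec z_i|=|\vec U_i|$. The identity lifts to the identity. Since concatenation is associative, lifting also respects composition:

$$
\text{the lift of }\ (\vec a,\vec b,\vec e)\mapsto h(\vec a,j(\vec b),\vec e)\ \text{ is }\ (\vec a,\vec b,\vec e)\mapsto\widehat h(\vec a,\widehat j(\vec b),\vec e). \tag{3}
$$

Interpret types by the nonempty sets

$$
D_p=\mathcal A\ \ (\text{including }p=R),\qquad D_{\sigma\supset\tau}=(D_\sigma\to D_\tau),\qquad D_{\Box\sigma}=FD_\sigma,
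$$

where $\to$ denotes the set of all functions. Given denotations for the constants and an environment $\rho$, interpret variables, abstraction and application as usual. For boxes, put

$$
[\![\mathsf{box}(\vec x\leftarrow\vec M;B)]\!]\rho=\widehat h([\![M_1]\!]\rho,\dots,[\![M_n]\!]\rho),
\qquad h(\vec d)=[\![B]\!][\vec x\mapsto\vec d].
$$

**Lemma 2.** *For any denotations of the constants, $P=_nQ$ implies $[\![P]\!]\rho=[\![Q]\!]\rho$.*

*Proof.* Induction on $P$ gives $[\![P\{Q/x\}]\!]\rho=[\![P]\!]\rho[x\mapsto[\![Q]\!]\rho]$. Hence $(\beta)$ holds, and $(\eta)$ holds by extensionality of functions. Rule $(\mathrm{id}_\Box)$ holds because the identity lifts to the identity. Rule $(\beta_\Box)$ holds by the substitution equation and (3). The interpretation is compositional, so steps in subterms preserve it too. ∎

### 4.2 Representing source syntax

Put $S_\sigma=D_{\sigma^\circ}$, so that

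$$
S_p=\mathcal A,\qquad S_{\sigma\supset\tau}=(S_\tau\to\mathcal A)\to S_\sigma\to\mathcal A,\qquad S_{\Box\sigma}=FS_\sigma.
$$

By induction on $\sigma$ we define two relations, both read "represents at $\Gamma$":

- $d\lhd_\Gamma V$, for $d\in S_\sigma$ and a value $V:\sigma$ over $\Gamma$;
- $\kappa\lhd_\Gamma E$, for $\kappa:S_\sigma\to\mathcal A$ and an evaluation context $E$ over $\Gamma$, with hole of type $\sigma$ and any result type.

At each type, the second relation is defined from the first.

**(K)** $\kappa\lhd_\Gamma E$ if $\kappa\,d\,\Delta=_\Delta E[W]$ whenever $\Delta\supseteq\Gamma$ and $d\lhd_\Delta W$.

The first relation has one clause for each form of type.

**(p)** $d\lhd_\Gamma V$ if $d$ is the constant function with value $V$.

**(⊃)** $f\lhd_\Gamma V$ if $f\,\kappa\,d\,\Delta=_\Delta E[VW]$ whenever $\Delta\supseteq\Gamma$, $\kappa\lhd_\Delta E$ and $d\lhd_\Delta W$.

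**(□)** $(\vec U,g)\lhd_\Gamma V$ if for every naming $\vec z$ of $\vec U$ there is a value $W$ with

$$
g(\vec z)\lhd_{\vec z}W\qquad\text{and}\qquad V\approx_\Gamma\mathsf{box}(\vec z\leftarrow\vec U;W).
$$

Each clause remains true when $\Gamma$ is enlarged. We use this without further mention.

**Lemma 3.** *At every type $\sigma$:*

1. *Every value over $\Gamma$ has a representative at $\Gamma$.*
2. *If $d\lhd_\Gamma V$ and $d\lhd_\Gamma V'$, then $V\approx_\Gamma V'$.*
3. *There is a $\kappa_\sigma$ with $\kappa_\sigma\lhd_\Gamma[\,]$ for all $\Gamma$.*
4. *If $\kappa\lhd_\Gamma E$ and $\kappa\lhd_\Gamma E'$, then $E[M]=_\Gamma E'[M]$ for every source term $M:\sigma$ over $\Gamma$.*

*Proof.* At any one type, part 2 implies part 3. Let $\kappa_\sigma\,d\,\Delta$ be some $W$ with $d\lhd_\Delta W$, or an arbitrary term if there is none. By part 2, this satisfies (K).

Likewise, part 1 implies part 4. Take $x:\sigma$ outside $\Gamma$, put $\Delta=\Gamma\cup\{x\}$, and choose $d\lhd_\Delta x$. Then $E[x]=_\Delta\kappa\,d\,\Delta=_\Delta E'[x]$. Equation (2) gives

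$$
E[M]=_\Gamma(\lambda x.E[x])M=_\Gamma(\lambda x.E'[x])M=_\Gamma E'[M].
$$

It remains to prove parts 1 and 2, by induction on the type. At a type constant, both are immediate.

*Type $\sigma\supset\tau$, part 1.* Given $V$, define $f\,\kappa\,d\,\Delta$ to be $E[VW]$ for some chosen pair with $\kappa\lhd_\Delta E$ and $d\lhd_\Delta W$. If there is no such pair, take an arbitrary term. Suppose $\Delta\supseteq\Gamma$ and $(E',W')$ is any such pair. Part 2 at $\sigma$ and part 4 at $\tau$ give

$$
E[VW]=_\Delta E[VW']=_\Delta E'[VW'].
$$

So $f\lhd_\Gamma V$.

*Type $\sigma\supset\tau$, part 2.* Let $f$ represent $V$ and $V'$ at $\Gamma$. Take $x:\sigma$ outside $\Gamma$ and put $\Delta=\Gamma\cup\{x\}$. Part 1 at $\sigma$ gives $d\lhd_\Delta x$. By part 3 at $\tau$,

$$
Vx=_\Delta f\,\kappa_\tau\,d\,\Delta=_\Delta V'x.
$$

Hence $V\approx_\Gamma\lambda x.Vx\approx_\Gamma\lambda x.V'x\approx_\Gamma V'$ by $(\eta^v)$.

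*Type $\Box\sigma$, part 1.* Given $V$, choose $g(z)\lhd_{\{z\}}z$ for each variable $z:\sigma$. By $(\mathrm{id}_\Box)$, $V\approx_\Gamma\mathsf{box}(z\leftarrow V;z)$. So $(V,g)\lhd_\Gamma V$.

*Type $\Box\sigma$, part 2.* Let $(\vec U,g)$ represent $V$ and $V'$ at $\Gamma$. Fix a naming $\vec z$, and let $W$ and $W'$ be the values supplied by (□). Both are represented by $g(\vec z)$ at $\vec z$, so $W\approx_{\vec z}W'$. Hence

$$
V\approx_\Gamma\mathsf{box}(\vec z\leftarrow\vec U;W)\approx_\Gamma\mathsf{box}(\vec z\leftarrow\vec U;W')\approx_\Gamma V'.\qquad∎
$$

The relations do not depend on the denotations of constants, which we now fix. The translation of a source constant $c$ denotes a representative of $c$ at $\varnothing$. Other target constants denote arbitrary elements.

### 4.3 Running a translated term

**Lemma 4.** *Let $M$ be a source term, $\rho$ an environment, and $\theta$ a substitution of values such that $\rho(x)\lhd_\Gamma\theta(x)$ for each $x\in\mathrm{FV}(M)$.*

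- **(a)** *If $M$ is a value, then $[\![M^\circ]\!]\rho\lhd_\Gamma M\theta$.*
- **(b)** *If $\kappa\lhd_\Gamma E$, then $[\![M^*]\!]\rho\,\kappa\,\Gamma=_\Gamma E[M\theta]$.*

*Proof.* Use induction on $M$, for all $\Gamma,\rho,\theta,\kappa,E$ at once.

*Variables, constants and abstractions.* Here $[\![M^*]\!]\rho\,\kappa=\kappa([\![M^\circ]\!]\rho)$, so (b) follows from (a) and (K). Part (a) holds by assumption for variables and by our choice for constants.

For $M=\lambda x.N$ with $x$ fresh, let $\Delta\supseteq\Gamma$, $\kappa\lhd_\Delta E$ and $d\lhd_\Delta W$. Hypothesis (b) for $N$ and rule $(\beta^v)$ give

$$
[\![M^\circ]\!]\rho\,\kappa\,d\,\Delta
=[\![N^*]\!]\rho[x\mapsto d]\,\kappa\,\Delta
=_\Delta E[N\theta\{W/x\}]
=_\Delta E[(M\theta)W].
$$

This is clause (⊃), so (a) holds.

*Applications.* Let $M=PQ$. Then $[\![M^*]\!]\rho\,\kappa=[\![P^*]\!]\rho\,\kappa'$, where $\kappa'f=[\![Q^*]\!]\rho\,(f\kappa)$.

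Suppose $\Delta\supseteq\Gamma$ and $f\lhd_\Delta V$. Clauses (⊃) and (K) give $f\kappa\lhd_\Delta E[V[\,]]$. Hypothesis (b) for $Q$ then gives

$$
\kappa'f\,\Delta=_\Delta E[V(Q\theta)].
$$

Thus $\kappa'\lhd_\Gamma E[[\,](Q\theta)]$, and hypothesis (b) for $P$ finishes the case.

*Boxes.* Let $M=\mathsf{box}(\vec x\leftarrow M_1,\dots,M_n;B)$ and $h(\vec d)=[\![B^\circ]\!][\vec x\mapsto\vec d]$. We first show that, for every $\Delta$,

$$
b_i\lhd_\Delta V_i\ \ (1\le i\le n)\quad\Longrightarrow\quad\widehat h(\vec b)\lhd_\Delta\mathsf{box}(\vec x\leftarrow\vec V;B). \tag{4}
$$

Write $b_i=(\vec U_i,g_i)$, and let $\vec z=\vec z_1\cdots\vec z_n$ be a naming of $\vec U=\vec U_1\cdots\vec U_n$. Rename $\vec x$ apart from $\vec z$. Clause (□) supplies values $W_i$ with

$$
g_i(\vec z_i)\lhd_{\vec z_i}W_i,\qquad V_i\approx_\Delta\mathsf{box}(\vec z_i\leftarrow\vec U_i;W_i).
$$

Hypothesis (a) for the value $B$, at the context $\vec z$, gives

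$$
h\big(g_1(\vec z_1),\dots,g_n(\vec z_n)\big)\lhd_{\vec z}B\{\vec W/\vec x\}.
$$

Replacing each $V_i$ by the box above and applying $(\beta^v_\Box)$ $n$ times gives

$$
\mathsf{box}(\vec x\leftarrow\vec V;B)\approx_\Delta\mathsf{box}(\vec z\leftarrow\vec U;B\{\vec W/\vec x\}).
$$

These are the two requirements of (□), so (4) holds.

If $M$ is a value, then so are the $M_i$. Part (a) follows from (4) and hypothesis (a) for the $M_i$.

For (b), we pass through the arguments one at a time, as for applications. Define

$$
r_n(\vec b)=\kappa(\widehat h(\vec b)),\qquad
r_{i-1}(b_1,\dots,b_{i-1})=[\![M_i^*]\!]\rho\,\big(b\mapsto r_i(b_1,\dots,b_{i-1},b)\big).
$$

Then $r_0=[\![M^*]\!]\rho\,\kappa$. We show by downward induction on $i$ that, whenever $\Delta\supseteq\Gamma$ and $b_j\lhd_\Delta V_j$ for $j\le i$,

$$
r_i(b_1,\dots,b_i)\,\Delta=_\Delta E[\mathsf{box}(\vec x\leftarrow V_1,\dots,V_i,M_{i+1}\theta,\dots,M_n\theta;B)].
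$$

For $i=n$, this follows from (4) and (K). For the step, fix $\Delta\supseteq\Gamma$ and $b_j\lhd_\Delta V_j$ for $j<i$. The assertion for $i$ says that $b\mapsto r_i(b_1,\dots,b_{i-1},b)$ represents at $\Delta$ the evaluation context

$$
E[\mathsf{box}(\vec x\leftarrow V_1,\dots,V_{i-1},[\,],M_{i+1}\theta,\dots,M_n\theta;B)].
$$

Hypothesis (b) for $M_i$ now gives the assertion for $i-1$. The case $i=0$ with $\Delta=\Gamma$ is (b). ∎

### 4.4 Proof of the theorem

If $M=_vN$, then $M^*=_nN^*$ by Lemma 1.

Conversely, suppose $M^*=_nN^*$. Since the type translation is injective, $M$ and $N$ have the same type $\sigma$. Let $\Gamma$ contain their free variables. By Lemma 3, choose $\rho(x)\lhd_\Gamma x$ for each $x\in\Gamma$, and take $\kappa_\sigma\lhd_\Gamma[\,]$. Lemma 4(b), with the identity substitution, gives (1). Together with Lemma 2, it gives

$$
M\ =_\Gamma\ [\![M^*]\!]\rho\,\kappa_\sigma\,\Gamma\ =\ [\![N^*]\!]\rho\,\kappa_\sigma\,\Gamma\ =_\Gamma\ N.\qquad∎
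$$

**Remark.** The conversion obtained consists of well-typed source terms over any context containing the free variables of $M$ and $N$. By Lemma 1, the theorem therefore also holds if equality is read as a judgment in a fixed context. The argument concerns equality, as the theorem does. It does not reprove the simulations of reduction that [1] also uses for strong normalization and confluence of the source.
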